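# Exact SU(2) Level on the Phase Boundary of the One Dimensional $S=1/2$ Heisenberg Model with Dimerization and Quadrumerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic $S=1/2$ chain with couplings $j,1+\delta,j,1-\delta$ is studied analytically. It is proved that there is a $\delta_0<1$ such that every point of the phase boundary with $\delta>\delta_0$, for either sign of $j$, has a ground state whose structure factor obeys $S(q)/|q|\to1/4\pi$. This is the value of the level one SU(2) Wess–Zumino–Witten model. It holds exactly at finite $1-\delta$, where no solution of the chain is known. The proof combines an energy sum rule for the twisted ground state with a susceptibility bound obtained from the Yangian generator. On the rest of the boundary the same conclusion is reduced to one inequality.

KEYWORDS: Heisenberg chain, dimerization, quadrumerization, universality, reflection positivity, Drude weight, Yangian

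## §1. Introduction

A modulation of the exchange couplings usually opens a spin gap in a Heisenberg chain, but two competing modulations can close it again. Chen and Hida [1] found such a gapless line in the $S=1/2$ chain with dimerization $1-j$ and quadrumerization $\delta$. From chains of up to 24 sites they estimated the gap exponent $\nu\simeq2/3$. They proposed that the line belongs to the universality class of the uniform chain, which is the SU(2) Wess–Zumino–Witten (WZW) model of level $k=1$ [2]. Near $j=0$, $\delta=1$, where their data were least accurate, they relied on second order perturbation theory. Later numerical work supports the proposal [3].

The level can be read from the structure factor, $S(q)\simeq k|q|/4\pi$. Symmetry does not fix $k$, and a truncated perturbation series does not control $q\to0$ at fixed $\delta$.

Existing rigorous methods do not reach this question either. The proof of the Haldane gap and its extensions [4] concern gapped points. The scaling limits and exponents known for the six-vertex and four-state Potts models [5] use integrability. Constructive renormalization [6] needs weakly interacting fermions.

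In the present work $k=1$ is proved on the part of the boundary near $\delta=1$. To my knowledge the level has not previously been determined rigorously for a Heisenberg chain without an exact solution. The tools are the Lieb–Schultz–Mattis twist [7, 8], reflection positivity [9] and the Yangian generator [10]. The new steps are the sum rule of §3.4 and the susceptibility bound of §4.

The model and the results are stated in §2. The arguments valid for all $j$ and $\delta$ are given in §3, and the region $\delta\simeq1$ is treated in §4. What remains open is discussed in §5.

## §2. Model Hamiltonian

On a ring of $4N$ sites,
$$H=j\sum_{l=1}^{2N}\mathbf S_{2l-1}\cdot\mathbf S_{2l}+\sum_{l=1}^{2N}K_l\,\mathbf S_{2l}\cdot\mathbf S_{2l+1},\tag{2.1}$$
where $K_l=K_\pm=1\pm\delta$ for odd and even $l$. We take $0\le\delta\le1$ and omit the point $(j,\delta)=(0,1)$.

The ground state is a unique singlet [11], and its energy is subtracted from $H$. The *phase boundary* $\mathcal C$ is the set of points at which the gap tends to zero along some sequence with $N\to\infty$ and parameters tending to that point.

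Put
$$\mathbf T_l=\mathbf S_{2l}+\mathbf S_{2l+1},\qquad \mathbf M_n=\mathbf T_{2n-1}+\mathbf T_{2n},\qquad \mathbf M(f)=\sum_nf_n\mathbf M_n .$$
Lengths are counted in these four-site cells, and $S(q)$ is the Fourier transform of $\langle M^z_0M^z_n\rangle$. With $\nabla f_n=f_{n+1}-f_n$,
$$i[H,\mathbf M(f)]=\sum_n\nabla f_n\,\mathbf J_n,\qquad \mathbf J_n=j\,\mathbf S_{4n+1}\times\mathbf S_{4n+2}.\tag{2.2}$$
The symbol $\|f\|$ is the $\ell^2$ norm, and $C,c$ are positive constants.

Consider the limiting cases. At $j=0$ the chain falls into dimers, and at $\delta=1$ into tetramers. For small $j$ the four lowest states of a tetramer are those of its outer spins, coupled by [1]
$$j_{\rm eff}=\frac{j^2}{2K_+}\,(1+O(j)).\tag{2.3}$$
For all $j$ the tetramer gap is at least $c\min(j^2,1)$. A chain of gapped units stays uniformly gapped under couplings that are small compared with their gap [12]. Hence
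$$j\ne0,\qquad K_-\ge c\min(j^2,1)\qquad\text{on }\mathcal C.\tag{2.4}$$

The twist $\exp(2\pi i\sum_nnM_n^z/N)$ costs energy $O(1/N)$. Its expectation value is real, and equals $1$ at $j=0$ and $-\cos^N(\pi/N)$ at $\delta=1$. It therefore vanishes somewhere on every path between the two limits, so every such path meets $\mathcal C$, as in [8]. By (2.4), for each $\delta<1$ close to $1$ the set $\mathcal C$ contains points with $j>0$ and points with $j<0$.

The ground states of the infinite chain and their Drude weight $D$ are defined in §3.1 and §3.2. Call $\chi$ a *susceptibility bound* if there is a local vector operator $\mathbf V$ such that
$$M^z(f)+\sum_n\nabla f_n\,V^z_n\le H+\tfrac12\chi\|f\|^2\tag{2.5}$$
for all real, finitely supported $f$ with $\max|f_n|$ sufficiently small. Three statements will be proved.

**(A)** Every point of $\mathcal C$ has an ergodic ground state with $D>0$.

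**(B)** For any $j$ and any $\delta<1$, an ergodic ground state with $0<\pi^2\chi D<1$ satisfies
$$\lim_{q\to0}\frac{S(q)}{|q|}=\frac1{4\pi}.\tag{2.6}$$

**(C)** There is a $\delta_0<1$ such that, on $\mathcal C\cap\{\delta>\delta_0\}$, every ergodic ground state has a susceptibility bound with $\pi^2\chi D<0.9$.

Together they give the main result. *At every point of $\mathcal C$ with $\delta>\delta_0$, ergodic ground states with $D>0$ exist, and all of them obey (2.6).*

## §3. Analytic Results for General $j$ and $\delta$

### 3.1 Reflection positivity and ground states

Let $b_x$ be the coupling to the right of site $x$ minus the coupling to its left. On sites $1,\dots,4$ these numbers are $b_-,b_+,-b_+,-b_-$, where
$$b_-=j-K_-,\qquad b_+=K_+-j .$$
Put $\mathbf B=\sum_xb_x\mathbf S_x$, and let $\mathbf B_l$ be its part on the $l$-th $j$-bond. With $E_0$ denoting the lowest eigenvalue, define the even convex function
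$$\gamma(\lambda)=-\lim_{N\to\infty} N^{-1}E_0(H-\lambda B^z).$$
For finitely many nonzero fields and any axis $\alpha$,
$$\sum_l\beta_lT^\alpha_l+\sum_l\lambda_lB^\alpha_l\le H+\sum_l\frac{\beta_l^2}{2K_l}+\frac12\sum_l\gamma(\lambda_l),\tag{3.1}$$
up to an error $O(1/N)$ for each nonzero $\lambda_l$.

This is the chessboard argument of [9]. Cut the ring through two opposite $K$-bonds, complete the square $\frac12K(T^z-\beta/K)^2$ on them, and rotate one half by $\pi$ about the $y$ axis. The Hamiltonian with fields becomes $A\otimes1+1\otimes A'-\sum_iC_i\otimes C_i'$ with real matrices. Its lowest eigenvalue is at least the mean of those obtained by doubling either half [9]. Doubling copies the $\lambda_l$, copies the $\beta_l$ with reversed sign, and sets $\beta=0$ on the cuts.

Now minimize
$$E_0\Big(H-\sum\beta_lT_l^z-\sum\lambda_lB_l^z\Big)+\sum\frac{\beta_l^2}{2K_l}-\frac1{2N}\sum_lE_0(H-\lambda_lB^z)$$
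over the finitely many patterns with entries in $\{\lambda_l\}$ and $\{0,\pm\beta_l\}$. Doubles of a minimizer are minimizers. A run of equal $\lambda$'s joined by $\beta=0$ can therefore be extended until it fills the ring, where the expression vanishes. This proves (3.1).

A *ground state* will mean a state $\omega$ of the infinite chain, invariant under translation by a cell, in whose GNS representation $H\Omega=0$ and (3.1) holds. This includes all translation invariant limits of ring states whose excitation energy tends to zero. It also includes their ergodic components, because the commutant of a ground state representation commutes with $H$ [13].

Setting $\lambda_l=0$ gives (2.5) with $\mathbf V=0$ and $\chi_0=1/K_++1/K_-$. Evaluate this inequality, with the field $tf$, in $\Omega+t\phi$ and let $t\to0$. This gives
$$|\langle\phi,M^\alpha(f)\Omega\rangle|^2\le\tfrac12\chi_0\|f\|^2\langle\phi,H\phi\rangle .\tag{3.2}$$
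In particular $\|M^\alpha(f)\Omega\|^2\le C\|f\|\|\nabla f\|$.

As a smooth bump $f$ is dilated, $M^\alpha(f)\Omega$ stays bounded and orthogonal to $\ker H$, while its energy tends to zero. It thus tends weakly to zero. Hence $\omega([M^\alpha(f),A])\to0$ for local $A$, and $\omega$ is SU(2) invariant.

### 3.2 Drude weight

Let a subscript $n$ denote translation by $n$ cells, and put
$$\mathcal E(A,A')=\sum_n\omega([A^*,[H,A'_n]]).\tag{3.3}$$
This form is nonnegative on local observables. By the Lieb–Robinson bound [14] and rotation invariance, it extends to the half-line spin $X=\sum_{n>0}M_n^z$ and to time translates.

Time evolution is unitary for $\mathcal E$, with generator $\mathcal L=[H,\cdot\,]$. The spectral measure $\sigma$ of $X$ is the spin conductivity. It is even and depends linearly on $\omega$. The *Drude weight* is $D=\sigma(\{0\})$.

For $A$ local or $A=X$, write
$$F(q,t)=\sum_ne^{iqn}\omega([A^*,[H,A_n(t)]])=\int e^{iEt}\sigma_{A,q}(dE).$$
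These measures are positive and have bounded mass. For $|t|\le T$, the Lieb–Robinson bound makes $F$ a trigonometric polynomial in $q$ of degree at most $CT$, up to an error $Ce^{-T}$. Bernstein's inequality then gives
$$|F(q,t)-F(q',t)|\le CT|q-q'|+Ce^{-T}.\tag{3.4}$$

For local $A$, the measure $|E|^{-1}\sigma_{A,q}(dE)\,dq$ is finite, since it consists of the spectral measures of $A\Omega$ and $A^*\Omega$. Suppose that $\sigma_{A,0}$ had an atom at $E=0$. Averaging (3.4) with the Fejér kernel would give
$$\int{\rm sinc}^2(ET/2)\,\sigma_{A,q}(dE)\ge c\qquad(|q|\le c/T).$$
Since ${\rm sinc}^2(ET/2)\le2/(|E|T)$, the finite measure would give weight at least $c^2$ to $0<|q|\le c/T$ for all large $T$. This is impossible.

Thus *local observables have no zero frequency component*. It follows that
$$D\le\mathcal E(X+A,X+A)\qquad\text{for every local }A.\tag{3.5}$$

Because $\|\mathcal L^m\mathbf J\|\le C^mm!$, polynomials are dense in $L^2(\sigma+\delta_{E=0})$. So there are even real polynomials $h$ with $h(0)=1$ for which
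$$D_h=\int h^2d\sigma=D+\eta$$
has arbitrarily small $\eta$. Define the dressed spin and current by
$$\boldsymbol\rho(f)=h(\mathcal L)\mathbf M(f)=\mathbf M(f)+\sum_n\nabla f_n\mathbf R_n,\qquad \mathbf I(g)=\sum_ng_n\,h(\mathcal L)\mathbf J_n ,$$
where $\mathbf R$ is a local vector operator. Put $\mathbf Q=\mathbf I(1)$.

The nonzero frequency part of $h(\mathcal L)X$ has squared norm $\eta$. The Schwarz inequality therefore gives, for $A$ supported in $O(\ell)$ cells,
$$|\omega([Q^\alpha,A])|^2\le\eta\,\mathcal E(A,A)\le C\eta\,\ell\left(\|H^{1/2}A\Omega\|^2+\|H^{1/2}A^*\Omega\|^2\right).\tag{3.6}$$

### 3.3 Positive Drude weight on the phase boundary

**The gap is a spin gap.** Let $j\ne0$ and $\delta<1$. Put $s_x=\pm2S^z_x$, with the sign reversed across each antiferromagnetic bond. After a sublattice rotation every bond has the form $-\sum_\alpha J^\alpha S^\alpha S^\alpha$ with $J^z\ge|J^x|,|J^y|$.

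For such Hamiltonians $e^{-\tau H}$ has the Lee–Yang property, which is preserved by products and traces [15]. (See [16] for its use in gap bounds at nonzero field.) Hence on a ring
$$\Xi(a)=\langle\Omega,e^{a\cdot s}e^{-\tau H}e^{a\cdot s}\Omega\rangle=\sum_me^{-\tau E_m}f_m(a)^2\ne0\qquad({\rm Re}\,a_x>0),$$
where $f_m(a)=\langle m,e^{a\cdot s}\Omega\rangle$ in a real eigenbasis.

Suppose that the first excited level consists of singlets. Then $f_0$ and the $f_m$ of this level are even in $a$, and real for imaginary $a$. The ground state has nonzero amplitude on every configuration with $S^z=0$, including $s\equiv\pm1$ [11]. Up to a monomial, $f_0$ is multi-affine in the variables $e^{2a_x}$ and hence square free. For generic real $\varphi$, the function $f_0(i\varphi+z\mathbf 1)$ therefore has $4N$ simple zeros in $e^{2z}$, all with $z$ imaginary.

Expand about one such zero $a_0$, with $\epsilon=e^{-\tau E_1}\to0$:
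$$\epsilon^{-1}\Xi(a_0+\sqrt\epsilon\,z\mathbf 1)\to-c^2z^2+\sum_{E_m=E_1}f_m(a_0)^2 .$$
By Hurwitz's theorem the limit has no zero with ${\rm Re}\,z>0$, so every $f_m(a_0)$ vanishes. Each $f_m$ thus shares all $4N$ zeros of $f_0$, and comparison of leading coefficients gives $f_m={\rm const}\cdot f_0$. Since $f_m(0)=0$, the vector $m$ vanishes. This contradiction shows that the first excited level contains a state of nonzero spin.

**Vanishing $D$ implies a spin gap.** Suppose that all ergodic ground states at a given point have $D=0$. By linearity all ground states there have $D=0$.

On a ring with $N\ge2\ell$, let $P_E$ project onto $H\le E$. Let $\mathcal F_\ell$ be the set of real $f$ supported in $\ell$ consecutive cells with $|\nabla^rf|\le\ell^{-r}$ for $r=0,1,2$. From (3.1), and from $e^{-itM}He^{itM}\ge0$ expanded to second order,
$$\|P_EM^z(f)P_E\|\le C\sqrt{E\ell},\qquad\|P_E[H,M^z(f)]P_E\|\le C\sqrt{E/\ell}.\tag{3.7}$$

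For fixed $E\ell$, the second norm is in fact $o(1/\ell)$ as $\ell\to\infty$ and the parameters approach the given point. To see this, take unit vectors in the range of $P_E$ and average their translates with the weights $\ell(\nabla f_n)^2$. A subsequence converges to $w\omega$, where $0\le w\le C$ and $\omega$ is a ground state. Expanding $e^{-it\rho}He^{it\rho}\ge0$ gives
$$\ell\,|\langle[H,\rho^z(f)]\rangle|\le E\ell/t+\tfrac12twD_h+o(1).$$
We can make $D_h$ arbitrarily small and $t$ large. The claim follows because $P_E(\rho-M)P_E=O(E^2)$.

Now put $\ell_m=2^m\ell_0$ and $E_m=(1+2^{-m/4})\epsilon/\ell_0$. Let $a_m$ and $c_m$ be the suprema over $\mathcal F_{\ell_m}$ of
$$\|P_{E_m}M^z(f)P_{E_m}\|\qquad\text{and}\qquad\|(1-P_{E_m})M^z(f)P_{E_{m+1}}\|.$$
On each dyadic energy shell above $E_m$, the block of $M^z(f)$ is bounded by the block of $[H,M^z(f)]$ divided by the energy separation. Summing over shells, (3.7) gives $c_m\le C\epsilon^{-1/2}2^{-m/4}$. The preceding paragraph gives $c_m\to0$ for each fixed $m$. Hence $\sup_mc_m\to0$.

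By a partition of unity, each $f\in\mathcal F_{2\ell}$ is a bounded combination of boundedly many products $gg'$ of elements of $\mathcal F_\ell$. Since $iM^z(gg')=[M^x(g),M^y(g')]$,
$$a_{m+1}\le C_1(a_m+c_m)^2,\qquad C_1\ge1 .$$
Choose $\epsilon$ small and then $\ell_0$ large. Near the given point we then have $a_m,c_m\le1/(4C_1)$ for all $m$.

At the last scale, $\ell_m\sim N$, the same step applies to $f\equiv1$. It shows that the total $S^z$ has norm less than $1$ below the energy $\epsilon/\ell_0$. All states there are singlets, so the gap is at least $\epsilon/\ell_0$ and the point is not in $\mathcal C$. This proves (A).

### 3.4 Criterion for level one

Let $\omega$ be ergodic with $D>0$. The aim is to show that the twisted ground state contains only total spins $0$ and $1$. This is the lattice form of the level one selection rule [17].

**Slowly varying operators.** A smooth function $f(x)$ now stands for the sequence $f(n/\ell)$, and $\ell\to\infty$. An *average* is an operator $\ell^{-1}\sum_{|n|\le C\ell}Y_n$ with two properties:

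- $Y_n$ is supported within a fixed distance of cell $n$.
- Up to $O(1/\ell)$, $Y_n$ is the translate of an observable $Y(n/\ell)$ that depends smoothly on its argument.

Write $\{c\}$ for any average with mean $\int\omega(Y(x))dx=c$. Expanding the test functions about each cell gives
$$\begin{aligned}
[\rho^\alpha(f),\rho^\beta(g)]&=i\epsilon^{\alpha\beta\gamma}\rho^\gamma(fg)+\ell^{-1}\{\cdot\},\\
[\rho^\alpha(f),I^\beta(g)]&=i\epsilon^{\alpha\beta\gamma}I^\gamma(fg)+\big\{iD_h\delta^{\alpha\beta}\textstyle\int f'g\big\},\\
i\ell[H,\rho^\alpha(f)]&=I^\alpha(f')+\{0\},\qquad[\rho^\alpha(f),\{c\}]=\{0\}.
\end{aligned}\tag{3.8}$$
Note also that $\ell^{-1}I^\alpha(g)=\{0\}$.

For real $f$ and $g$ of compact support there are two form bounds:
$$M^\alpha(f)^2\le C(1+\ell H),\qquad\pm I^\alpha(g)\le\ell H+\big\{\tfrac12D_h\textstyle\int g^2\big\}+O(1/\ell).\tag{3.9}$$
For the first, localize $M^\alpha(f)$ to unit intervals by the IMS formula. This costs energy $O(1/\ell)$, and (3.1) applies on each interval. For the second, use the positivity of $H$ after a dressed twist with gradient $g$. The twist is undone over a distant, arbitrarily long interval, at no cost by the ergodic theorem.

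Let $\phi$ and $\phi'$ be products of compactly supported $\rho$'s applied to $\Omega$. Then
$$\|\phi\|^2+\ell\langle\phi,H\phi\rangle\le C,\qquad|\langle\phi,I^\alpha(g)\phi'\rangle|\le C\|g\|_{L^2}+o(1),\qquad(\{c\}-c)\phi\to0 .\tag{3.10}$$

Boundedness follows by induction on the number $m$ of factors. The norm at order $m$ is bounded by the first inequality in (3.9). For the energy, expand $\ell\,\omega([A^*,[H,A]])$ by (3.8), where $\phi=A\Omega$. Each term has at most $2m-2$ factors $\rho$ and at most one $I$. Commute $I$ to the middle and apply the second inequality in (3.9).

Once all orders are bounded, commuting an average through to $\Omega$ and using the mean ergodic theorem gives the last statement in (3.10). Now repeat the induction with averages replaced by their means. This shows that, for $\eta\le1$, *the limiting constants depend only on the $H^1$ norms of the test functions, and not on $h$.*

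**The twist.** The profile $\theta_*(x)=\pi+2\arctan x$ obeys
$$\theta_*'=1-\cos\theta_*,\qquad-x\theta_*'=\sin\theta_*,\qquad\int\theta_*'^2dx=2\pi .\tag{3.11}$$
Cut off its tails smoothly to obtain $\theta$, equal to $0$ on the far left and $2\pi$ on the far right. Then (3.11) holds for $\theta$ up to arbitrarily small errors in $H^1$.

Below, $\approx$ means that the upper limit of the difference, as $\ell\to\infty$, can be made arbitrarily small. This is done by first moving the cutoff out and then taking $\eta$ small.

Put
$$\zeta=e^{i\theta},\qquad f=\zeta-1,\qquad U=e^{iM^z(\theta)},\qquad\tilde U=e^{i\rho^z(\theta)}.$$
Both unitaries are local, since $M_n^z$ is an integer. We have $\tilde U=Ue^{i\{0\}}+O(1/\ell)$, so $\psi=U\Omega$ and $\tilde\psi=\tilde U\Omega$ agree asymptotically in norm. With $\mathbf S$ the total spin, (3.8) gives
$$\begin{aligned}
\ell\,\tilde U^*H\tilde U&=\ell H+I^z(\theta')+\big\{\tfrac12D_h\textstyle\int\theta'^2\big\}+O(1/\ell),\\
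\tilde U^*S^-\tilde U&=\rho^-(\zeta)+O(1/\ell),\qquad\rho^-(\zeta)=S^-+\rho^-(f).
\end{aligned}\tag{3.12}$$
Also $\tilde U^{-2}[Q^z,\tilde U^2]=\{4\pi D_h\}+O(1/\ell)$. Since $D>0$, applying (3.6) to $A=\tilde U^2$ and letting $\eta\to0$ gives $\omega(U^2)\to0$.

Let $\psi_S$ and $\tilde\psi_S$ be the components of total spin $S$. Put
$$p_S=\|\psi_S\|^2,\qquad e_S=\ell\langle\tilde\psi_S,H\tilde\psi_S\rangle .$$
A rotation by $\pi$ about the $x$ axis inverts $U$ and multiplies $\psi_S$ by $(-1)^S$. Therefore
$$\sum p_S=1,\qquad\sum(-1)^Sp_S\to0,\qquad\sum S(S+1)p_S=2\|M^z(f)\Omega\|^2 .\tag{3.13}$$
By (3.10), $\sum S^4p_S$ is bounded.

**The energy sum rule.** The same three sums of the $e_S$ can be evaluated:
$$\sum e_S\approx\pi D,\qquad\sum(-1)^Se_S\approx0,\qquad\sum S(S+1)e_S\approx\pi D\sum S(S+1)p_S .\tag{3.14}$$
The first follows from (3.11) and (3.12).

The second sum equals $\ell\,\omega(\tilde UH\tilde U)$. Apply (3.12) to it and to the identity $\omega(H\tilde U^2)=0$. Eliminating $\omega(\tilde U^2I^z(\theta'))$ leaves a multiple of $\omega(\tilde U^2)$, which tends to zero.

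By (3.10) and (3.12), the third relation amounts to ${\rm Re}\,\Gamma(\theta')\approx0$, where
$$\Gamma(g)=\omega\big(\rho^+(\bar\zeta)\rho^-(\zeta)I^z(g)\big).$$
Apply (3.6) with $Q^+$ and $A=\rho^+(\bar f)\rho^-(f)^2$. All averages that arise have zero mean, so
$$0\approx\omega\big(\rho^+(\bar f)\,[I^z(f)\rho^-(f)+\rho^-(f)I^z(f)]\big).$$
Commuting $I^z$ to the right gives
$$\omega(\rho^+(\bar f)\rho^-(f)I^z(f))\approx\tfrac12\omega(\rho^+(\bar f)I^-(f^2)).$$
The term $S^-$ in $\rho^-(\zeta)$ adds $\omega(\rho^+(\bar f)I^-(f))$. By SU(2) invariance, therefore,
$$\Gamma(f)\approx\omega\big(\rho^z(\bar f)I^z(\zeta^2-1)\big).$$

The operators $\rho^+(\bar\zeta)$ and $\rho^-(\zeta)$ commute on $S^z=0$ up to $O(1/\ell)$. Exchanging them and rotating by $\pi$ about $x$ gives
$$\Gamma(\bar f)\approx-\omega\big(\rho^z(f)I^z(\bar\zeta^2-1)\big).$$
The real part of the sum is thus that of a commutator:
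$${\rm Re}\,\Gamma(f+\bar f)\approx{\rm Re}\,\omega\big([\rho^z(\bar f),I^z(\zeta^2-1)]\big)\approx-{\rm Re}\;iD\oint(1-\zeta^{-2})\,d\zeta=0 .$$
By (3.11), $\theta'$ is close in $L^2$ to $-(f+\bar f)/2$. Together with (3.10) this proves (3.14).

The weights $w_S=S(S+1)-1+(-1)^S$ vanish for $S=0,1$ and are positive for $S\ge2$. From (3.13) and (3.14),
$$\sum_{S\ge2}w_Se_S\approx\pi DW,\qquad W=\sum_{S\ge2}w_Sp_S .\tag{3.15}$$

**Higher spins cost more energy.** Put $\mathbf A=\mathbf M(1-\cos\theta)$ and $\mathbf Z=\mathbf M(\sin\theta)$. Since $US^\mp U^*$ annihilates $\psi$,
$$S^\mp\psi=(A^\mp\pm iZ^\mp)\psi .$$
Take the inner product with $S^\mp\psi_S$ and add the two equations. On $S^z=0$ we have $S^+Z^--S^-Z^+=[\mathbf S^2,Z^z]+2Z^z$. Hence
$$2S(S+1)p_S=2\langle\psi_S,\mathbf S\cdot\mathbf A\,\psi_S\rangle+{\rm Re}\;i\langle\psi_S,([\mathbf S^2,Z^z]+2Z^z)\psi\rangle .\tag{3.16}$$

Let $\psi_{SS}$ be the highest weight partner of $\psi_S$, with the same norm, and put $r_S=\langle\psi_{SS},A^z\psi_{SS}\rangle$. By the Wigner–Eckart theorem the first term on the right of (3.16) is $2(S+1)r_S$.

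Let a dot denote $\ell\,d/d\ell$. By (3.11), $\dot\psi\approx iZ^z\psi$. The tail $u_S=\sum_{S'\ge S}p_{S'}$ therefore obeys $\dot u_S\approx2\,{\rm Re}\,i\langle\psi_S,Z^z\psi_{S-1}\rangle$, and (3.16) becomes
$$r_S\approx Sp_S-\frac12\dot u_S-\frac{S}{2(S+1)}\dot u_{S+1}.\tag{3.17}$$

Now evaluate (2.5), with the field $\lambda(1-\cos\theta)/\ell$, in the partner $\tilde\psi_{SS}$. The $\mathbf V$ term is an average with zero mean. It does not contribute, because $\psi_{SS}$ is an integral of rotated copies of $U\Omega$. By (3.9), $\tilde\psi_{SS}$ may be replaced by $\psi_{SS}$ in the expectation of $A^z$. Thus, up to errors $\approx0$,
$$e_S\ge\lambda r_S-\pi\chi\lambda^2p_S .$$
Choose $\lambda_S=2/(\pi\chi S)$. For $S\ge2$ this gives $\lambda_SS-\pi\chi\lambda_S^2\ge1/(\pi\chi)$.

Fix a large $S_0$ before the cutoff is chosen. Multiply by $w_S$, sum over $2\le S\le S_0$, and use (3.15) and (3.17). For all large $\ell$,
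$$\dot\Psi\ge\Big(\frac1{\pi\chi}-\pi D\Big)W-\frac C{S_0^2},\qquad\Psi=\sum_{S=2}^{S_0}\frac{w_S\lambda_S}2\Big(u_S+\frac S{S+1}u_{S+1}\Big).\tag{3.18}$$
Here $cu_2\le\Psi\le CW$, with constants independent of $S_0$.

If $\pi^2\chi D<1$, then $\dot\Psi\ge c\Psi-C/S_0^2$. Since $\Psi$ is bounded in $\ell$, this forces $\limsup\Psi\le C/S_0^2$. Hence $u_2\approx0$, and the fourth moment bound gives $W\approx0$.

By (3.13) and (3.2), we obtain $p_0\approx p_1\approx\frac12$ and
$$2\|M^z(f_*)\Omega\|^2\to1,\qquad f_*=e^{i\theta_*}-1=\frac{-2i}{x+i}.$$
In Fourier space this reads
$$16\pi\ell^2\int_0^{2\pi}e^{-2\ell q}S(q)\,dq\to1 .\tag{3.19}$$

**The limit $q\to0$.** By Karamata's theorem, (3.19) implies $\int_0^qS\sim q^2/8\pi$. Moreover
$$S(q)=\tfrac12|e^{iq}-1|^2\int|E|^{-1}\sigma_{X,q}(dE).$$
In the variable $v=E/q$, (3.2) bounds $\int(1+v^{-2})\,d\sigma_{X,q}$.

Approximate $1/|v|$, within $\epsilon(1+v^{-2})$, by a function with compactly supported Fourier transform. Then (3.4) shows that $S(q)/q-S(q')/q'\to0$ when $q\to0$ and $q'/q\to1$. The integrated asymptotics may therefore be differentiated. This gives (2.6) and proves (B).

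## §4. Analytic Results for $\delta\simeq1$

By (2.4) we may assume $j^2\le CK_-$. In this section $o(1)$ refers to $K_-\to0$, and all constants are uniform.

The ordinary bound $\chi_0$ is too weak for (B). For the uniform effective chain, $j_{\rm eff}=K_-$, even the exact Drude weight gives $\pi^2\chi_0D=\pi^2/8>1$. The fields $\mathbf B_l$ in (3.1) supply the missing factor.

### 4.1 Response to the field $\mathbf B$

Let $\omega_\lambda$ be a limit of ring ground states of $H_\lambda=H-\lambda B^z$, with $\lambda>0$, invariant under translations and rotations about $z$. Let $\mathbf F$ be the part of $\mathbf B$ in cell $0$, and write $\omega_\lambda(F^z)=\lambda y$. Then $y\ge0$, and $\gamma'(\lambda)=\lambda y$ almost everywhere.

Put
$$\kappa=1+\sqrt{|j|/K_-}\le CK_-^{-1/4},\qquad\Lambda=\sqrt{K_-}/\lambda ,$$
and take $\lambda$ so small that $\Lambda$ is large. Three estimates are needed.

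First, replacing the two spins of a $K_+$ bond by a singlet cannot lower the energy. The triplet probability $P$ of that bond thus obeys $K_+P\le C(|j|+\lambda)\sqrt P$, so
$$P\le CK_- .\tag{4.1}$$

Secondly, $H_\lambda$ is invariant under the reflections of §3.1. Hence (2.5) with $\chi_0$, and (3.2), hold for it along every axis. The double commutator of $M^x(f)$ with $H_\lambda$ has expectation at most $C|j|\|\nabla f\|^2+\lambda^2y\|f\|^2$. For a bounded smooth bump $f$ of width $r\le C\Lambda$, it follows that
$$\|M^\pm(f)\Omega\|\le C(\kappa^2+y)^{1/4}.\tag{4.2}$$

Thirdly, let $\mathbf O$ be a vector operator of norm $O(1)$ in cells $0$ and $1$, and let the bump lie in $|n|\ge r$. Then
$$|\omega_\lambda(O^\pm M^\mp(f))|\le Cr^{-c/\kappa}(\kappa^2+y)^{1/4}.\tag{4.3}$$

The proof of (4.3) is of McBryan–Spencer type [18]. Let $v^\tau_n=s\ln_+(r/\max(|n|,\tau))$, with $1\le\tau\le r$ and $0<s\le1$. The normalized vector $e^{\pm M^z(v^\tau)}\Omega$ has energy at most $C|j|\|\nabla v^\tau\|^2\le C|j|s^2/\tau$. By (2.5), the expectation of $M^z(\partial_\tau v^\tau)$ in this vector is at most $C\kappa s^2/\tau$ in modulus. Integration over $\tau$ gives
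$$\|e^{\pm M^z(v^1)}\Omega\|\le r^{C\kappa s^2}.$$

The operator $O^\pm$ shifts $M^z(v^1)$ by $s\ln r$, while $M^\mp(f)$ commutes with it. One of the two vectors $\Omega$ in (4.3) may thus be projected onto $|M^z(v^1)|\ge\frac12s\ln r$. That projection has norm at most $2r^{-s/2+C\kappa s^2}$. Taking $s=c/\kappa$ and using (4.2) proves (4.3).

Now introduce the Yangian generator with a cutoff,
$$Y=\sum_{x<x'}g\Big(\frac{n(x')-n(x)}\Lambda\Big)(\mathbf S_x\times\mathbf S_{x'})^z .$$
Here $n(x)$ is the cell of site $x$, and $g$ is a smooth even bump equal to $1$ near $0$. For spin $1/2$,
$$i[\mathbf S_1\cdot\mathbf S_2,\mathbf S_1\times\mathbf S_2]=\tfrac12(\mathbf S_1-\mathbf S_2),\qquad i[S_1^z,(\mathbf S_1\times\mathbf S_2)^z]=-\mathbf S_1^\perp\cdot\mathbf S_2^\perp .$$
The first identity gives $i[H,Y]=\frac12B^z$ for *arbitrary* couplings, apart from terms due to the cutoff. This is the reason for the choice of $\mathbf B$.

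The stationarity condition $\omega_\lambda(i[H_\lambda,Y])=0$, taken per cell, reads
$$y=-2\sum_{x<x'}(b_x-b_{x'})\,\omega_\lambda(\mathbf S_x^\perp\cdot\mathbf S_{x'}^\perp)-2\,\omega_\lambda(\mathbf F^\perp\cdot\mathbf M^\perp(g_1))+\frac{\omega_\lambda\big((\mathbf J_0\times\mathbf M(g_2))^z\big)}{\lambda\Lambda}.\tag{4.4}$$
The sum is over cell $0$. The profile $g_1(n)$ equals ${\rm sgn}(n)\,g(n/\Lambda)$. The profile $g_2$ consists of two bounded smooth bumps at $|n|\sim\Lambda$.

By (4.1), the first term of (4.4) is $2b_++o(1)=4+o(1)$. By (4.3), the last term is at most $CK_-^{-1/2}\Lambda^{-c/\kappa}(\kappa^2+y)^{1/4}$, and its prefactor vanishes as $\lambda\to0$.

In the middle term, split $g_1$ into bumps of widths $2^m$. The part of $\mathbf F$ on the $K_+$ bond has no matrix element within the singlet, and the rest is $O(\sqrt{K_-})$. Each piece is therefore bounded through (4.1) and (4.2), as well as by (4.3). Their sum is at most
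$$C(\kappa^2+y)^{1/4}\sum_{m\ge0}\min\big(\sqrt{K_-},2^{-cm/\kappa}\big)\le CK_-^{1/8}\ln(1/K_-)\,(1+y)^{1/4}.$$
Thus $y\le4+o(1)$ for all sufficiently small $\lambda$. Integration gives
$$\gamma(\lambda)\le(2+o(1))\lambda^2\qquad\text{for }|\lambda|\le\lambda_0(j,\delta).\tag{4.5}$$

### 4.2 Susceptibility and Drude weight

In (3.1) choose
$$\lambda_{2n+1}=-\lambda_{2n}=\mu f_n,\qquad\beta_{2n-1}=(1-\mu b_+)f_n,\qquad\beta_{2n}=(1-\mu b_-)f_n .$$
The left side becomes that of (2.5), with $\mathbf V_n=-\mu b_+\mathbf S_{4n+2}$. By (4.5),
$$\chi=\frac{(1-\mu b_-)^2}{K_-}+\frac{(1-\mu b_+)^2}{K_+}+(4+o(1))\mu^2$$
is a susceptibility bound. Take $\mu=b_-/(6K_-+b_-^2)$. Since $b_-^2=4j_{\rm eff}+o(K_-)$,
$$\chi=\frac{1+o(1)}{K_-+\frac23j_{\rm eff}}.\tag{4.6}$$

To bound $D$, consider the tetramer on sites $1,\dots,4$, and let $P_s$ project onto the singlet of sites $2,3$. There is an SU(2) invariant unitary $\mathcal W=1+O(j)$ that maps the range of $P_s$ onto the four lowest states. It turns the tetramer Hamiltonian on these states into $j_{\rm eff}\mathbf S_1\cdot\mathbf S_4$ plus a constant.

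Use (3.5) with
$$X+A=\sum_{x\ge5}S^z_x+t\,\mathcal WP_sS_4^z\mathcal W^*,\qquad0\le t\le1 .$$
This puts a fraction $t$ of the twist on the effective bond and the rest on the $K_-$ bond. By (4.1) at $\lambda=0$ and SU(2) invariance,
$$D\le\tfrac23\left[(1-t)^2K_-\varepsilon_1+t^2j_{\rm eff}\,\varepsilon_2\right]+o(K_-),\tag{4.7}$$
where $\varepsilon_1=-\omega(\mathbf S_4\cdot\mathbf S_5)$ and $\varepsilon_2=-\omega(\mathbf S_1\cdot\mathbf S_4)$.

The restriction of $\omega$ to the outer spins is a trial state for the uniform chain, whose ground state energy per bond is $\frac14-\ln2$ [19]. Hence $\varepsilon_1+\varepsilon_2\le2\ln2-\frac12$.

If one $\varepsilon_i$ is nonpositive, the choice $t=0$ or $t=1$ gives $\chi D=o(1)$. Otherwise optimize over $t$ and use Hölder's inequality,
$$\Big(\frac1{K_-\varepsilon_1}+\frac1{j_{\rm eff}\varepsilon_2}\Big)\Big(K_-+\frac23j_{\rm eff}\Big)(\varepsilon_1+\varepsilon_2)\ge\big(1+(2/3)^{1/3}\big)^3 .$$
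Together with (4.6) this gives
$$\pi^2\chi D\le\frac{2\pi^2}3\,\frac{2\ln2-\frac12}{\big(1+(2/3)^{1/3}\big)^3}+o(1)<0.887+o(1).\tag{4.8}$$
The estimate is uniform in $j_{\rm eff}/K_-$, so the position of the boundary is not needed. This proves (C).

## §5. Summary and Discussion

For $\delta_0<\delta<1$, the phase boundary of the dimerized and quadrumerized chain exists for both signs of $j$. At each of its points there is a ground state with positive Drude weight and $S(q)\simeq|q|/4\pi$. The twisted ground state is asymptotically half singlet and half triplet, as the level one WZW model requires. In this region the level inferred by Chen and Hida from second order perturbation theory is thus exact at finite $1-\delta$.

The criterion (B) holds throughout the phase diagram. In the WZW model of level $k$, the true susceptibility gives $\pi^2\chi D=k^2/4$. The threshold $1$ is therefore exactly the value at level two. To extend the result along the boundary, it suffices to bound $\chi D$ by less than four times its expected value.

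The following points are not settled here.

- The inequality is not verified for $\delta\le\delta_0$, and no numerical value of $\delta_0$ is obtained.
- It is not shown that $\mathcal C$ is a curve, or that the ground state on it is unique.
- The exponent $\nu$ is not proved. Equation (2.6) fixes the Gaussian coupling of [3] at $K=1$, and the relation $\nu=1/(2-K/2)$ used there then gives $\nu=2/3$. That last step still rests on field theory.
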